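# An elementary proof of the Lefschetz theorem for overconvergent F-isocrystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abe and Esnault proved that an irreducible overconvergent $F$-isocrystal on a smooth variety over a finite field stays irreducible on a suitable curve through prescribed points. We deduce this from one estimate for power series. The proof uses no cohomology, weights, semistable reduction, Langlands correspondence or $\ell$-adic companions. For a fixed coefficient field it works over every perfect ground field.

## 1. Introduction

A *variety* is a separated scheme of finite type over a perfect field $k$ of characteristic $p$. A morphism $C\to X$ *passes through* a set $S$ of closed points if $\operatorname{Spec}k(x)\to X$ factors through $C$ for every $x\in S$.

**Theorem A.** *Let $X$ be a smooth connected variety over a finite field $k$, and let $M$ be an irreducible overconvergent $F$-isocrystal on $X$ with $\overline{\mathbb Q}_p$-coefficients. For every finite set $S$ of closed points of $X$, there are a smooth connected curve $C$ over $k$ and a morphism $g\colon C\to X$ passing through $S$ such that $g^*M$ is irreducible. If $X$ is geometrically connected, $C$ can be taken geometrically connected.*

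This contains the main theorem of Abe and Esnault [AE, Theorems 0.3 and 3.10]. The dense open subscheme in their statement can be taken to be all of $X$. We deduce Theorem A from the following result, in which $\mathcal I_E(X)$ is the category of overconvergent $F$-isocrystals with coefficients in a finite extension $E$ of $W(k)[1/p]$ (see §2).

**Theorem B.** *Let $X$ be a smooth connected variety over any perfect field $k$ of characteristic $p$. Let $M\in\mathcal I_E(X)$, and let $S$ be a finite set of closed points. There are a smooth connected curve $C$ and a morphism $g\colon C\to X$ passing through $S$ such that every subobject of $g^*M$ is the pull-back of a subobject of $M$. If $X$ is geometrically connected, $C$ can be taken geometrically connected.*

### Previous work

Abe and Esnault treat the tame case with arithmetic $\mathscr D$-modules. For the general case they use semistable reduction, weights, the Langlands correspondence for curves, and the theorems of Deligne and Drinfeld that produce $\ell$-adic companions. Kedlaya [K4] gave a second, cohomological proof, allowing a finite extension of the finite field $k$.

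Over algebraically closed fields, D'Addezio [DA] proved a Lefschetz theorem for objects that extend logarithmically with nilpotent residues. His proof uses the cohomological theorem of [AE]. The arguments of [AE] and [DA] also compare monodromy groups. That comparison is not part of the statement in question, and we do not address it.

Over finite fields, Grubb, Kedlaya and Upton [GKU, §3] study the restriction to curves of Frobenius-invariant sections of convergent $F$-isocrystals, using slope filtrations and the Chebotarev theorem.

### What is new

The new ingredient is Proposition 1. On affine space, a single monomial curve detects whether a formal horizontal section is overconvergent. The reason is that the Frobenius equation bounds the solutions on such a curve by a constant independent of the curve. Wild ramification needs no separate treatment.

The only facts about isocrystals used for Theorems A and B are the formal properties recalled in §2. In particular, we need neither slope filtrations, nor Kedlaya's full faithfulness theorem, nor any extension theorem across a divisor. To my knowledge, Theorem B is new over general perfect fields when there is no hypothesis on the ramification.

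Several auxiliary ideas are borrowed, and we prove what we need of each.

- Passing from sections to subobjects through torsion objects of rank one follows [AE, §1]. The torsion property goes back to Crew [Cr].
- Finite étale maps to affine space come from Kedlaya [K1] and Achinger [Ac]. The reduction to affine varieties is the Jouanolou–Thomason trick [We].
- Enlarging a radius of convergence by Frobenius is Dwork's trick.
- Our curves are a variant of Kronecker's substitution. Monomial curves also occur in toric Bertini theorems [FMZ].

## 2. Conventions

Fix a power $q$ of $p$, a finite extension $E$ of $K=W(k)[1/p]$, and an automorphism $\sigma$ of $E$ extending the $q$-Frobenius of $K$. The automorphism $\sigma$ is an isometry. Let $\mathcal O$ be the ring of integers of $E$, and let $\varpi$ be a uniformizer.

An object of $\mathcal I_E(X)$ is an overconvergent isocrystal on $X/K$ with an action of the $K$-algebra $E$ and a $\sigma$-semilinear $q$-Frobenius structure. For $k=\mathbb F_q$ and $\sigma=\mathrm{id}$, the 2-colimit over $E$ is the category of [AE].

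For the following standard facts, see [Be, §2] and [K3, §2].

**Formal properties.** The category $\mathcal I_E(X)$ is abelian, and its objects and morphisms glue in the Zariski topology. Objects have locally constant rank. Pull-back is exact and preserves rank. This gives the following rigidity principle.

> **(R)** If $X$ is connected, $Z$ is nonempty and $g\colon Z\to X$ is a morphism, then $g^*$ is faithful. Two subobjects $N,N'\subset M$ with $g^*N=g^*N'$ are equal.

For the second assertion, apply the first to $N\to M/N'$ and $N'\to M/N$.

**Affine space.** For $f=\sum f_It^I\in E[[t_1,\dots,t_d]]$ and $y\ge1$, put
$$\|f\|_y=\sup_I|f_I|\,y^{|I|}\in[0,\infty].$$
For vectors and matrices, take the maximum over the entries. Let $R_d$ be the ring of series with $\|f\|_y<\infty$ for some $y>1$. Let $\phi$ act by $\sigma$ on coefficients and by $t_i\mapsto t_i^q$, so that
$$\|\phi f\|_y=\|f\|_{y^q}.$$

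Then $\mathcal I_E(\mathbb A^d)$ is the category of *$(\phi,\nabla)$-modules* over $R_d$. These are finite projective modules $P$ with an integrable connection and a horizontal isomorphism $\phi^*P\to P$. We write $\Phi\colon P\to P$ for the associated $\phi$-semilinear map. When $d=1$, the ring $R_1$ is a principal ideal domain, by Weierstrass preparation.

The space of formal horizontal sections is
$$V(P)=(P\otimes_{R_d}E[[t]])^{\nabla}.$$
It is stable under $\Phi$. Since $E$ has characteristic zero, evaluation at $t=0$ identifies $V(P)$ with the fibre of $P$ at the origin. So $V$ is exact and commutes with tensor operations.

**Finite étale covers.** A finite étale cover $Y\to\mathbb A^d$ lifts to a finite étale $R_d$-algebra $A$, its Monsky–Washnitzer algebra with coefficients in $E$. The derivations and $\phi$ extend to $A$, and $\mathcal I_E(Y)$ is the category of $(\phi,\nabla)$-modules over $A$.

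By restriction of scalars, such a module is also a $(\phi,\nabla)$-module over $R_d$. Its subobjects over $A$ are its $A$-stable subobjects over $R_d$. Pull-back of isocrystals is extension of scalars along any lift compatible with $\phi$.

## 3. Monomial curves in affine space

Let $d\ge1$. For an integer $D\ge2$, put
$$w=(D^d+1,\ D^d+D,\ \dots,\ D^d+D^{d-1}),$$
$$\gamma=\gamma_D\colon\mathbb A^1\to\mathbb A^d,\qquad u\mapsto(u^{w_1},\dots,u^{w_d}).$$
Write $f^\gamma=f(u^{w_1},\dots,u^{w_d})$. This substitution commutes with $\phi$ and maps $R_d$ to $R_1$. It preserves values at the origin, so it induces a bijection $V(P)\to V(\gamma^*P)$.

We need two properties of the exponents.

- **(W1)** For every multi-index $I$, we have $D^d|I|\le w\cdot I\le2D^d|I|$.
- **(W2)** Fix $J$. For all large $D$, the only $I$ with $w\cdot I=w\cdot J$ is $J$ itself. Thus $f_J$ is the coefficient of $u^{w\cdot J}$ in $f^\gamma$, for every $f$.

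The first is clear. For the second, (W1) leaves only the finitely many $I$ with $|I|\le2|J|$. For each such $I\ne J$, the expression $w\cdot(I-J)$ is a nonzero polynomial in $D$.

**Proposition 1.** *Let $P$ be a $(\phi,\nabla)$-module over $R_d$. For all sufficiently large $D$, every $s\in V(P)$ with $s^\gamma\in\gamma^*P$ belongs to $P$.*

*Proof.* Realize $P$ as a direct summand of $R_d^n$. An element of $V(P)$ is then a vector of series $s=\sum s_It^I$ with $s_I\in E^n$. It lies in $P$ if and only if its entries lie in $R_d$. The same holds for $\gamma^*P\subset R_1^n$.

The inverse of the Frobenius isomorphism is a linear map $P\to\phi^*P\subset R_d^n$. Extend it by zero on a complement of $P$. This gives a matrix $B$ over $R_d$ such that
$$\phi(s)=B\cdot\Phi(s)\qquad\text{for all }s\in V(P).\tag{1}$$

Fix an $\mathcal O$-lattice $H\subset V(P)$. Multiplying $\Phi$ by a nonzero constant, and changing $B$ accordingly, we may assume $\Phi H\subset H$. Choose $\rho>1$ and $c\ge1$ with $\|B\|_{\rho^2}\le c$, and put
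$$b=c\cdot\max\{\,|s_I| : s\in H,\ \rho^{|I|}\le c\,\}.$$
This is finite, because only finitely many $I$ occur and $H$ is finitely generated. None of these choices depends on $D$.

Let
$$H_D=\{s\in H: s^\gamma\in\gamma^*P\}.$$
It is a saturated $\Phi$-stable submodule of $H$. We must show that $H_D\subset P$ for large $D$.

*Step 1: a bound independent of $D$.* Put $r=\rho^{1/D^d}$. By (W1),
$$\rho^{|I|}\le r^{w\cdot I}\le\rho^{2|I|}.\tag{2}$$
In particular, $\|B^\gamma\|_r\le c$. Define
$$\mu(y)=\sup_{s\in H_D}\|s^\gamma\|_y .$$
We claim that
$$\mu(r)\le b.\tag{3}$$

We may assume $H_D\ne0$. Then $\mu(y)$ is the maximum of $\|s^\gamma\|_y$ over a basis of $H_D$. It is positive, and it is finite for $y$ close to $1$. Substituting $\gamma$ in (1) gives
$$\mu(y^q)\le c\,\mu(y)\qquad(1<y\le r).\tag{4}$$
Start from $y=r^{1/q^j}$ with $j$ large and iterate (4). This shows that $\mu(r^q)<\infty$.

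Since $r<r^q$, the supremum at radius $r$ is attained by a single term. That is, some $s\in H_D$ has a term $a\,u^\nu$ in $s^\gamma$ with $|a|r^\nu=\mu(r)$. By (4),
$$|a|\,r^{q\nu}\le\mu(r^q)\le c\,|a|\,r^\nu.$$
Hence $r^\nu\le r^{(q-1)\nu}\le c$.

Now $a=\sum_{w\cdot I=\nu}s_I$. By (2), every index in this sum satisfies $\rho^{|I|}\le r^\nu\le c$. Therefore $|a|\le b/c$, and (3) follows.

*Step 2: back to several variables.* For $j\ge0$, let
$$T_j=\{s\in H:\ |s_J|\,\rho^{|J|}\le b\ \text{ whenever }|J|\le j\},\qquad T=\bigcap_jT_j .$$
The $T_j$ form a decreasing sequence of submodules of $H$. Elements of $T$ satisfy $\|s\|_\rho\le b$. So $T\subset P$, and hence $T\subset H_D$ for every $D$.

For fixed $j$, we have $H_D\subset T_j$ once $D$ is large. Indeed, for $s\in H_D$ and $|J|\le j$, the statements (2), (W2) and (3) give
$$|s_J|\,\rho^{|J|}\le|s_J|\,r^{w\cdot J}\le\|s^\gamma\|_r\le b.$$

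Next, there is a $j$ such that
$$T_j\subset T+\varpi H.\tag{5}$$
If $k$ is finite, this holds because the compact sets $T_j\setminus(T+\varpi H)$ decrease and have empty intersection.

For general $k$, (5) is Chevalley's lemma, proved as follows. For each $i$, the images of the $T_j$ in the finite-length module $H/\varpi^iH$ stabilize, say to $\overline T_i$. The maps $\overline T_{i+1}\to\overline T_i$ are surjective. By completeness, each element of $\overline T_1$ lifts to an element of $\bigcap_{i,j}(T_j+\varpi^iH)$. This intersection is $T$, since submodules of $H$ are closed. This proves (5).

For large $D$ we now have
$$T\subset H_D\subset T+\varpi H.$$
Since $H_D$ is saturated, $H_D=T+\varpi H_D$. Nakayama's lemma gives $H_D=T\subset P$. ∎

To pass from sections to subobjects, fix an integer $m\ge1$ such that
$$(1+\varpi z)^m\equiv1\pmod{p^2\mathcal O[z]}.$$
Any large power of $p$ will do, since taking $p$-th powers maps $1+\varpi^i\mathcal O[z]$ into $1+\varpi^{i+1}\mathcal O[z]$ for $i\ge1$. The integer $m$ depends only on $E$.

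**Lemma 2.** *Let $L$ be a $(\phi,\nabla)$-module of rank one over $R_1$. Then $s^{\otimes m}\in L^{\otimes m}$ for every $s\in V(L)$.*

*Proof.* Choose a basis $\ell$ of $L$. Termwise integration preserves $R_1$, so $\nabla\ell=-\ell\otimes dh$ for some $h\in R_1$ with $h(0)=0$. Thus $V(L)$ is spanned by $\varepsilon\ell$, where $\varepsilon=\exp(h)\in E[[u]]$. We must show that $\varepsilon^m\in R_1$.

Write $\Phi\ell=\lambda\ell$ with $\lambda\in R_1^\times$. As $\lambda$ is a unit on the closed unit disc, the series $\eta=\lambda/\lambda(0)$ lies in $1+\varpi u\,\mathcal O[[u]]$.

The section $\Phi(\varepsilon\ell)=\phi(\varepsilon)\lambda\ell$ is horizontal, so it equals $\lambda(0)\varepsilon\ell$. Hence $\varepsilon=\eta\,\phi(\varepsilon)$. Iterating gives the $u$-adically convergent product
$$\varepsilon=\prod_{j\ge0}\phi^j(\eta)\in1+\varpi u\,\mathcal O[[u]].$$

It follows that $\varepsilon^m\in1+p^2u\,\mathcal O[[u]]$. So $mh=\log(\varepsilon^m)$ satisfies $\|mh\|_1\le|p|^2$. Since $mh\in R_1$, we still have $\|mh\|_y<|p|$ for some $y>1$. The series $\exp(mh)$ then converges for $\|\cdot\|_y$, and so $\varepsilon^m\in R_1$. ∎

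**Proposition 3.** *Let $P$ be a $(\phi,\nabla)$-module over $R_d$. For all sufficiently large $D$, every subobject of $\gamma^*P$ is the pull-back of a subobject of $P$.*

*Proof.* Take $D$ so large that Proposition 1 holds for each of the finitely many modules
$$Q_a=\Big(\bigwedge\nolimits^aP\Big)^{\otimes m},\qquad1\le a\le\operatorname{rank}P.$$

Let $N\subset\gamma^*P$ be a subobject of rank $a\ge1$. Under $V(P)\cong V(\gamma^*P)$, the space $V(N)$ corresponds to a $\Phi$-stable subspace $V'\subset V(P)$. Let $\omega$ be a basis of the line $\bigwedge^aV'$. Then $\Phi\omega=\beta\omega$ for some $\beta\in E^\times$.

Lemma 2, applied to $\bigwedge^aN$, gives $(\omega^{\otimes m})^\gamma\in\gamma^*Q_a$. By Proposition 1, $\omega^{\otimes m}\in Q_a$. Wedging into the first factor of this tensor therefore defines an $R_d$-linear map
$$\theta\colon P\longrightarrow\bigwedge\nolimits^{a+1}P\otimes\Big(\bigwedge\nolimits^aP\Big)^{\otimes(m-1)},\qquad x\longmapsto(x\wedge\omega)\otimes\omega^{\otimes(m-1)}.$$
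It is horizontal, and it commutes with Frobenius once the Frobenius of the target is divided by $\beta^m$. Its kernel $P'$ is thus a subobject of $P$, and
$$V(P')=\{s\in V(P):s\wedge\omega=0\}=V'.$$
So $\gamma^*P'$ and $N$ have the same fibre at the origin. By (R), they are equal. ∎

## 4. Reduction to affine space

**Lemma 4.** *Let $f\colon Y\to X$ be a morphism of smooth connected varieties that has sections Zariski-locally on $X$. Let $M\in\mathcal I_E(X)$. Then every subobject $N\subset f^*M$ is the pull-back of a subobject of $M$.*

*Proof.* Cover $X$ by nonempty open sets $X_i$ with sections $e_i\colon X_i\to Y$. Put $N_i=e_i^*N\subset M|_{X_i}$.

The open set $f^{-1}(X_i)$ is connected, because $Y$ is irreducible. On it, $N$ and $f^*N_i$ have the same pull-back under $e_i$, so they are equal by (R). Pulling this equality back by $e_j$ shows that $N_i=N_j$ on $X_i\cap X_j$. The $N_i$ therefore glue to the required subobject. ∎

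**Lemma 5.** *Let $X$ be a smooth connected variety of dimension $\delta\ge1$, and let $S$ be a finite set of closed points. There exist:*

1. *a smooth connected affine variety $Y$, which is geometrically connected if $X$ is;*
2. *a morphism $f\colon Y\to X$ with Zariski-local sections;*
3. *a finite étale morphism $\pi\colon Y\to\mathbb A^d$, with $d\ge1$, such that $\pi^{-1}(0)\to X$ passes through $S$.*

*Proof.* *(a) An affine variety.* Cover $X$ by finitely many nonempty affine open sets $X_i$. Since $X$ is separated and regular, $X\setminus X_i$ is the zero set of a section $z_i$ of a line bundle $L_i$. In the total space of $\bigoplus L_i^{-1}$, with tautological coordinates $\ell_i$, let $X'$ be defined by
$$\sum_i\ell_iz_i=1.$$
Then $X'\to X$ is a Zariski-locally trivial bundle of affine spaces. The functions $\ell_iz_i$ sum to $1$, and the nonvanishing locus of each is a principal open set in the affine scheme $X'|_{X_i}$. Hence $X'$ is affine. Replacing $X$ by $X'$, and lifting $S$ by local sections, we may assume that $X$ is closed in some $\mathbb A^n$.

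*(b) Étale coordinates.* Regard $\mathbb A^{n\delta}$ as the space of linear maps $\alpha\colon\mathbb A^n\to\mathbb A^\delta$. Put
$$Y=\{(x,\alpha)\in X\times\mathbb A^{n\delta}:\ \alpha|_{T_xX}\text{ is an isomorphism}\}.$$
This is the nonvanishing locus of a section of a line bundle on an affine scheme, so it is affine. Taking for $\alpha$ the coordinate projections gives local sections of $f\colon Y\to X$ around every point. As $Y$ is a nonempty open subset of $X\times\mathbb A^{n\delta}$, assertions 1 and 2 hold.

Put $d=\delta+n\delta$. The map $Y\to\mathbb A^d$ given by $(x,\alpha)\mapsto(\alpha(x),\alpha)$ is étale, because its differential is block triangular with invertible diagonal blocks.

*(c) Finiteness.* We now have functions $x_1,\dots,x_d$ on $Y$ whose differentials form a basis of $\Omega^1_Y$. Extend them to a list $x_1,\dots,x_l$ such that the coordinate ring of $Y$ is finite over $k[x_1,\dots,x_l]$.

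If $l>d$, these functions satisfy a nonzero polynomial relation. Choose a multiple $e$ of $p$ larger than its degree, and put
$$x_i'=x_i-x_l^{e^i}\qquad(i<l).$$
As in Nagata's proof of Noether normalization, the relation makes $x_l$ integral over $k[x_1',\dots,x_{l-1}']$. Moreover $dx_i'=dx_i$, since $p\mid e$. Repeating until $l=d$, we obtain a finite étale map $\pi\colon Y\to\mathbb A^d$.

*(d) The prescribed points.* Lift $S$ by local sections to a set $S'\subset Y$. Let $G\subset\overline k$ be the $\mathbb F_p$-span of the coordinates of all geometric points above $\pi(S')$. It is finite and Galois-stable. The polynomial
$$\wp(z)=\prod_{a\in G}(z-a)\in k[z]$$
is additive and separable, so its derivative is a nonzero constant. Applying $\wp$ to each coordinate gives a finite étale self-map of $\mathbb A^d$ that sends $\pi(S')$ to $0$. Compose $\pi$ with this map. ∎

## 5. Proofs of the theorems

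**Proof of Theorem B.** We may assume $M\ne0$. By Lemma 4 we may replace $X$ by $X\times\mathbb A^1$ if necessary, so we may assume $\dim X\ge1$.

Take $Y,f,\pi$ as in Lemma 5. Let $A$ be the $R_d$-algebra attached to $\pi$. Let $P$ be the $(\phi,\nabla)$-module over $A$ corresponding to $f^*M$, regarded as a module over $R_d$. Choose $D$ so large that Proposition 3 holds for $P$ and Proposition 1 holds for $A$. Set
$$C=Y\times_{\mathbb A^d,\gamma}\mathbb A^1,$$
and let $g$ be the composite $C\to Y\to X$.

The scheme $C$ is a nonempty finite étale cover of $\mathbb A^1$, so it is smooth of dimension one. Its fibre over $u=0$ is $\pi^{-1}(0)$, so $g$ passes through $S$. The algebra attached to $C$ is $\gamma^*A$, and $g^*M$ corresponds to $\gamma^*P$.

Let $N$ be a subobject of $g^*M$, that is, a $\gamma^*A$-stable subobject of $\gamma^*P$. By Proposition 3, $N=\gamma^*P'$ for a subobject $P'\subset P$ over $R_d$. The multiplication morphism
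$$A\otimes_{R_d}P'\longrightarrow P/P'$$
vanishes after applying $\gamma^*$, so it vanishes by (R). Thus $P'$ is $A$-stable and defines a subobject of $f^*M$. By Lemma 4, it comes from a subobject of $M$.

In particular, every subobject of $g^*M$ has constant rank. Hence $C$ is connected: otherwise the summand of $g^*M$ supported on one component would have nonconstant rank.

Finally, the numbers of geometric components of $Y$ and $C$ are $\dim_EA^\nabla$ and $\dim_E(\gamma^*A)^\nabla$. These are equal by Proposition 1, which proves the last assertion. ∎

**Proof of Theorem A.** Here $k=\mathbb F_q$ and $\sigma=\mathrm{id}$. We use the usual criterion: an object $N$ with coefficients in $E$ is irreducible over $\overline{\mathbb Q}_p$ if and only if it is irreducible over $E$ and $\operatorname{End}(N)=E$.

Necessity is Schur's lemma. For sufficiency, let $E'/E$ be finite Galois. The sum of the irreducible subobjects of $N\otimes_EE'$ is nonzero and Galois-stable. It descends to a subobject of $N$, so it is everything. Thus $N\otimes_EE'$ is semisimple with endomorphism ring $E'$, and hence irreducible.

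Choose a model of $M$ over a finite extension $E$ of $K$, and denote it again by $M$. Apply Theorem B to $M\oplus M$. We check the criterion for $g^*M$.

A subobject of $g^*M\oplus0$ comes from a subobject of $M\oplus M$, which lies in $M\oplus0$ by (R). So $g^*M$ is irreducible over $E$.

The graph of an endomorphism of $g^*M$ is $g^*\Gamma$ for a subobject $\Gamma\subset M\oplus M$. The first projection $\Gamma\to M$ becomes an isomorphism under the exact faithful functor $g^*$, so it is an isomorphism. Thus $\Gamma$ is the graph of an endomorphism of $M$, and
$$\operatorname{End}(g^*M)=\operatorname{End}(M)=E.$$
By the criterion, $g^*M$ is irreducible over $\overline{\mathbb Q}_p$. ∎

## 6. Complement: curves inside $X$

This section alone uses a further result, due to Kedlaya [K2, Proposition 5.3.1]. If $U$ is dense and open in a smooth variety $X$, then every overconvergent subobject of $M|_U$ extends to a subobject of $M$. By (R), the extension inherits stability under $E$ and Frobenius. So restriction to $U$ preserves irreducibility.

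With this, the same construction gives the embedded form of the Lefschetz theorem over any perfect field (compare [K3, §5]).

**Corollary.** *Let $X$ be a smooth connected variety of dimension $d\ge1$ over a perfect field, and let $M\in\mathcal I_E(X)$ be irreducible. There is a smooth connected locally closed curve in $X$ on which $M$ is irreducible.*

*Proof.* We may assume $d\ge2$. After shrinking $X$, we may also assume that it is affine and has étale coordinates. Step (c) of Lemma 5 then gives a finite étale map $X\to\mathbb A^d$.

Run the proof of Theorem B with $Y=X$, with $S$ empty, and with $D$ large and even. Then
$$\gcd(w_1,w_2)=\gcd(D^d+1,\,D-1)=1,$$
so $\gamma$ restricts to an immersion on $\mathbb A^1\setminus\{0\}$. The part of $C$ above $\mathbb A^1\setminus\{0\}$ is therefore a locally closed curve in $X$. It is dense in $C$, so $M$ remains irreducible on it. ∎
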